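# A barrier proof of the tropical entry–exit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beldiman and Halanay proved that a max-plus recursion governs the passage of a slow–fast mass-action network along a siphon face, provided the feeding relation is acyclic. We give a simpler proof. The solution of the recursion is its least supersolution. It yields one explicit barrier, which gives the upper bound, and its minimality gives the lower bound. Acyclicity is never used, so the proof also covers the cyclic case, which they conjectured.

## 1. Known results and what is new

The entry–exit relation for one transverse variable is classical; see [DS]. For several variables it is known for diagonal linearisations [HR], for two intersecting eigenvalues [KKPS], and for Jordan blocks [Bo]. Related max-plus limits occur in adaptive dynamics [CKS].

For reaction networks the general result is the tropical entry–exit theorem of Beldiman and Halanay [BH, Theorem 3.5], on which their results on oscillations rest. Theirs is the only proof I know. It combines:

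- an induction over the components;
- a positivity estimate for propagators of cooperative systems;
- variation of constants and Laplace's principle;
- a bootstrap for $\int|z|$ over several time windows, imported from their Theorem 3.1 and interleaved with the induction.

The proof in Section 3 replaces these by one first-contact argument and two scalar lower estimates. It treats all components at once, and the bound on $\int|z|$ is read off from the barrier. It quotes only Perron–Frobenius and Gronwall. It proves the whole theorem and removes the acyclicity assumption. This settles [BH, Conjecture 3.7], with one necessary correction to the exit clause (Section 2).

Section 4 is not needed for the main theorem. It shows that the same barrier gives the irreducible theorem and the relaxation-oscillation theorem of [BH], without their Lemmas 3.9, 3.10 and 4.3. Their enumeration and siphon-breaking results are not treated here.

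**Credit.** The projection on left Perron vectors and the final exit step are as in [BH]. Upper and lower solutions were used for scalar delay problems in [BNS]. Multiplying by a factor close to 1 to gain strictness, and taking relaxed lower limits, are standard for Hamilton–Jacobi equations [I, BP]. The new ingredient is the barrier (9).

## 2. Statement

Let $z\in\mathbb R^k_{\ge0}$ be the concentrations of the siphon species, $u$ the other concentrations, and $|z|=\sum_i|z_i|$. Under assumptions (S1) and (S2) of [BH], the equations in slow time $\tau$ are

$$
\varepsilon z'=\sum_r\varepsilon^{d_r}\kappa_r(u)\,z^{y_r}\,n_r,\qquad u'=f(u,z,\varepsilon).\tag{1}
$$

Here $f$ is polynomial, $\kappa_r$ is a monomial with positive coefficient, and $d_r$ is $0$ for a fast reaction and $1$ for a slow one. Each reactant vector $y_r\in\mathbb Z_{\ge0}^k$ is nonzero, and $n_{ri}<0$ implies $y_{ri}\ge1$.

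The fast reactions with $|y_r|=1$ contribute $\Lambda(u)z$. The off-diagonal entries of $\Lambda$ are nonnegative, and the positive ones define the *fast edges* $j\to i$. The $m$ *components* are the strongly connected components of this graph, and $[j]$ denotes the component of $j$. A *feed* of a component $C$ is a reaction that produces a species of $C$ and has no reactant in $C$. Feeding is *acyclic* if the components can be ordered so that every feed of $C$ has its siphon reactants in earlier components.

For a vector $x$ indexed by components, put

$$
\langle y,x\rangle=\sum_{j:\,y_j>0}y_jx_{[j]},\qquad F_C(x)=\max_{r\text{ a feed of }C}\langle y_r,x\rangle,
$$

with $\max\emptyset=-\infty$ and $-\infty+x=-\infty$.

Fix a positive solution $u_0$ of $u_0'=f(u_0,0,0)$ on $[0,T]$. Let $s_C(\tau)$ be the Perron root of the irreducible block $\Lambda_{CC}(u_0(\tau))$, and $\ell_C(\tau)>0$ its left Perron vector with sum 1. Both are smooth. Put

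$$
s=\max_Cs_C,\qquad \Psi_C(\sigma,\tau)=\int_\sigma^\tau s_C,\qquad Z_C=\ell_C\cdot z_C,\qquad \phi_C=\varepsilon\log Z_C .
$$

Given $a\in[-\infty,0]^m$, let $\psi$ be the least extended-real solution of

$$
\psi_C(\tau)=\max\Big\{a_C+\Psi_C(0,\tau),\ \sup_{0\le\sigma\le\tau}\big[F_C(\psi(\sigma))+\Psi_C(\sigma,\tau)\big]\Big\}.\tag{2}
$$

For acyclic feeding it is the only solution. Let

$$
\tau_{\rm ex}=\inf\{\tau>0:\max_C\psi_C(\tau)=0\},\qquad E=\{C:\psi_C(\tau_{\rm ex})=0\},
$$

where $\inf\emptyset=\infty$. All time intervals are understood within $[0,T]$. Fix $\tau_0\in(0,\tau_{\rm ex})$, and let $\tau_\varepsilon$ be the first $\tau\ge\tau_0$ with $|z(\tau)|=\rho$.

**Theorem 1.** *Let $s(0)<0$, and let $\rho>0$ be small. Consider solutions of (1) with $|z(0)|\le\rho$, and with $u(0)\to u_0(0)$ and $\phi(0)\to a$ as $\varepsilon\to0$.*

*(a) For $0<t_0<t<\tau_{\rm ex}$, $\phi_C\to\psi_C$ uniformly on $[t_0,t]$. If $\psi_C\equiv-\infty$, this means uniform divergence to $-\infty$. If $a\ge F(\psi(0))$, one may take $t_0=0$.*

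*(b) If $\tau_{\rm ex}<T$ and $s_C(\tau_{\rm ex})>0$ for some $C\in E$, then $\tau_\varepsilon\to\tau_{\rm ex}$ and $u(\tau_\varepsilon)\to u_0(\tau_{\rm ex})$.*

**This contains [BH, Theorem 3.5].** There $\ell_C$ is evaluated at $u(\tau)$, which changes $\phi_C$ by $O(\varepsilon)$. Their exit hypothesis is that $s_C(\tau_{\rm ex})>0$ for *all* $C\in E^*$, the set of members of $E$ none of whose feeds has a reactant in $E$. For acyclic feeding the earliest member of $E$ lies in $E^*$, so their hypothesis implies ours.

With cycles, $E^*$ can be empty, and their hypothesis is then insufficient. Take $u_0=1+\tau$ and two species exchanged by slow reactions $X_1\rightleftarrows X_2$. Give both the same polynomial fast growth rate, with integral $-\tau(1-\tau)^2$. Then $\tau_{\rm ex}=1$ and $E^*=\emptyset$, but a solution with $|z(0)|=\rho/2$ never exits. So the exit clause of the conjecture needs a hypothesis such as the one in (b).

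## 3. Proof of Theorem 1

### 3.1 Supersolutions

Call $\chi$ a *supersolution* on $[0,t]$ if

$$
\chi(0)\ge a,\qquad \chi\ge F(\chi),\qquad \chi_C(\tau)\ge\chi_C(\sigma)+\Psi_C(\sigma,\tau)\quad(\sigma\le\tau).\tag{3}
$$

Write (2) as $\psi=\mathcal T\psi$. The map $\mathcal T$ is monotone and commutes with increasing limits, so $\psi$ is the increasing limit of $\psi^n=\mathcal T^n(-\infty)$. A supersolution satisfies $\mathcal T\chi\le\chi$, hence $\psi\le\chi$. By (2), $\psi$ itself satisfies (3). Thus **$\psi$ is the least supersolution.**

**Lemma.** *We have $\tau_{\rm ex}>0$ and $\psi<0$ on $(0,\tau_{\rm ex})$. On $[0,\tau_{\rm ex}]$, each $\psi_C$ is either identically $-\infty$ or finite and continuous.*

*Proof.* Each $\psi^n_C$ is identically $-\infty$ or finite and continuous, and $\psi^n(0)\le0$. So $\psi$ is lower semicontinuous, and by (3) it is left-continuous and has no downward jumps.

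Near $0$, $\psi(0)+\int_0^\tau s$ is a supersolution. So $\psi$ is right-continuous at $0$ and negative just after $0$. If $\psi(\sigma)<0$, continue $\psi$ past $\sigma$ by $(1-A(\tau-\sigma))\psi(\sigma)$. For large $A$ this is a supersolution slightly beyond $\sigma$, so $\psi$ is right-continuous at $\sigma$. Hence $\psi$ stays continuous and negative until its maximum reaches $0$. ∎

### 3.2 Three inequalities

We work in the tube $|z|\le1$, $|u-u_0(\tau)|\le r_0$, with $r_0$ so small that all $\kappa_r$ are bounded away from $0$. In this section, $K$ denotes constants that depend only on the network and the tube. In the tube, $Z_C\le|z_C|\le KZ_C$ and

$$
\varepsilon Z_C'=\big(s_C+O(\varepsilon+|z|+|u-u_0|)\big)Z_C+R_C,\qquad 0\le R_C\le K\sum_{r\text{ a feed of }C}\varepsilon^{d_r}z^{y_r},\tag{4}
$$

$$
\varepsilon z_i'\ge-Kz_i+\frac{\varepsilon}{K}\sum_{r:\,n_{ri}>0}z^{y_r},\tag{5}
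$$

$$
|u-u_0|(\tau)\le K\Big(|u-u_0|(0)+\varepsilon+\int_0^\tau|z|\Big).\tag{6}
$$

To get (4), multiply (1) by $\ell_C$. A reaction with a reactant in $C$ either contributes to $\Lambda_{CC}(u)z_C$ or has rate $O(\varepsilon+|z|)Z_C$. Every other reaction that changes $z_C$ is a feed. Inequality (5) holds because every term consuming species $i$ contains the factor $z_i$. Inequality (6) is Gronwall's.

Fix $t<\tau_{\rm ex}$.

### 3.3 The upper bound

Let $\chi=\psi$ on $[0,t]$, except that any $\psi_C\equiv-\infty$ is replaced by $\int_0^\tau s-N$. For large $N$ this function is negative and lies below all finite $\psi_D$. So $\chi$ is a finite continuous supersolution, negative on $(0,t]$.

Put $\gamma=-s(0)/3$. Since $s\le-\gamma$ near $0$, there is $L>0$ with

$$
s_C+L\chi_C\le-\gamma\quad\text{on }[0,t],\text{ for all }C.\tag{7}
$$

Label the components by integers $p_C\in\{m,\dots,2m-1\}$ that decrease along fast edges between components. This is possible for the strongly connected components of any directed graph. Then

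$$
md_r+\langle y_r,p\rangle\ge p_C+1\quad\text{for every feed }r\text{ of }C.\tag{8}
$$

For a fast linear feed this is the choice of labels. For any other feed the left side is at least $2m$.

Let $\omega_0<1$ be a small constant, fixed below, and put

$$
\omega(\tau)=\max\{\omega_0e^{-\gamma\tau/(2m\varepsilon)},\ \varepsilon^{1/m}\}.
$$

Thus $\omega$ is constant after a time $t_1=o(1)$. Fix $0<\delta<e^{-Lt}$. The barrier is

$$
B_C(\tau)=\omega(\tau)^{p_C}\exp\frac{(1-\theta)\,\chi_C(\hat\tau)}{\varepsilon},\qquad \hat\tau=\max(\tau-t_1,0),\qquad\theta=\delta e^{L\hat\tau}.\tag{9}
$$

The powers of $\omega$ make every feed negligible. The factor $1-\theta$ makes the barrier grow strictly faster than its block.

**Claim.** *If $\rho<\omega_0^{2m}$ and $\varepsilon$ is small, then $Z_C<B_C$ on $[0,t]$ for all $C$.*

*Proof.* Consider first $\tau=0$. If $\chi_C(0)=0$, the claim follows from $Z_C(0)\le\rho$. Otherwise it follows from $a_C\le\chi_C(0)<(1-\delta)\chi_C(0)$.

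As long as $Z\le B$, we have, using (6),

$$
|z|\le K\omega^m,\qquad\int_0^\tau|z|\le K\varepsilon,\qquad u-u_0=o(1).\tag{10}
$$

In particular the solution stays in the tube if $\omega_0$ is small. By $\varepsilon\le\omega^m$, (8) and $\chi\ge F(\chi)$, every feed $r$ of $C$ satisfies

$$
\varepsilon^{d_r}z^{y_r}\le K\omega^{md_r+\langle y_r,p\rangle}\exp\frac{(1-\theta)\langle y_r,\chi(\hat\tau)\rangle}{\varepsilon}\le K\omega B_C .
$$

Suppose there is a first time $\tau$ at which some $Z_C=B_C$. There (4) gives

$$
\phi_C'\le s_C(\tau)+K_0\,\omega+o(1),
$$

where $K_0$ depends only on the network and the tube. Fix $\omega_0\le\gamma/K_0$. Let $b'$ be the lower left derivative of $\varepsilon\log B_C$ at $\tau$. First contact requires $\phi_C'\ge b'$. There are two cases.

- If $\tau\le t_1$, then $\phi_C'\le-2\gamma+o(1)$, whereas $b'=-p_C\gamma/(2m)>-\gamma$.
- If $\tau>t_1$, then $\phi_C'\le s_C(\hat\tau)+o(1)$, whereas (3) and (7) give
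$$
b'\ge(1-\theta)s_C(\hat\tau)-L\theta\chi_C(\hat\tau)\ge s_C(\hat\tau)+\gamma\delta .
$$

Both are impossible for small $\varepsilon$. ∎

So (10) holds on $[0,t]$, and $\phi_C(\tau)\le(1-\theta)\chi_C(\hat\tau)$ there. Letting $\varepsilon\to0$, then $\delta\to0$, then $N\to\infty$ gives the upper half of (a), uniformly on $[0,t]$.

### 3.4 The lower bound

Drop $R_C$ from (4) and integrate, using (10). Uniformly for $0\le\sigma\le\tau\le t$,

$$
\phi_C(\tau)\ge\phi_C(\sigma)+\Psi_C(\sigma,\tau)-o(1).\tag{11}
$$

By (5), no concentration falls by more than a bounded factor in time $k\varepsilon$. Integrating (5) over a time $\varepsilon$ therefore gives

$$
z_i(\tau+\varepsilon)\ge\varepsilon\,z(\tau)^{y_r}/K\qquad\text{whenever }n_{ri}>0.
$$

The largest concentration in a component $D$ is at least $Z_D$, and from that species at most $k-1$ fast edges lead to any $j\in D$. So $z_j(\tau+(k-1)\varepsilon)\ge\varepsilon^{k-1}Z_D(\tau)/K$. One more step, through a feed of $C$, gives uniformly

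$$
\phi_C(\tau+k\varepsilon)\ge F_C(\phi(\tau))-o(1).\tag{12}
$$

For $0<\tau\le t$ put

$$
\underline\phi_C(\tau)=\liminf_{\varepsilon\to0,\ \tau'\to\tau}\phi_C(\tau'),
$$

and define $\underline\phi_C(0)$ as the limit from the right, which exists by (11). In the limit, (11) and (12) become the three conditions (3). So $\underline\phi$ is a supersolution, and $\underline\phi\ge\psi$.

Since $\psi$ is continuous and $[t_0,t]$ is compact, this is the uniform lower half of (a). If $a\ge F(\psi(0))$, then $\psi(0)=a$, and (11) with $\sigma=0$ supplies the lower bound as $\tau'\to0$ too. This proves (a).

### 3.5 The exit

Take $C$ as in (b), and put $c=s_C(\tau_{\rm ex})/3$. Choose $\eta>0$ so that $s_C\ge2c$ on $[\tau_{\rm ex}-\eta,\tau_{\rm ex}+\eta]\subset(\tau_0,T)$. Let $\tau_{\rm ex}-\eta<t<\tau_{\rm ex}$.

By (10), $\tau_\varepsilon>t$ for small $\varepsilon$. From $t$ until $\min(\tau_\varepsilon,\tau_{\rm ex}+\eta)$ we have $|z|\le\rho$, and $|u-u_0|\le K\rho+o(1)$ by (6). For small $\rho$, (4) then gives

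$$
\varepsilon Z_C'\ge cZ_C.\tag{13}
$$

Since $\phi_C\le0$ on this interval,

$$
t<\min(\tau_\varepsilon,\tau_{\rm ex}+\eta)\le t+|\phi_C(t)|/c=t+|\psi_C(t)|/c+o(1).
$$

As $t\uparrow\tau_{\rm ex}$ we have $\psi_C(t)\to0$. Hence $\tau_\varepsilon\to\tau_{\rm ex}$. Finally, $u(t)\to u_0(t)$ for every such $t$ and $u'$ is bounded, so $u(\tau_\varepsilon)\to u_0(\tau_{\rm ex})$. This completes the proof of Theorem 1. ∎

## 4. Two by-products

### 4.1 The irreducible case

**Corollary** ([BH, Theorem 3.1]). *In Theorem 1(b), let $m=1$, $u(0)=u_0(0)$ and $|z(0)|=\rho$. Then $\phi(\tau)=\phi(0)+\int_0^\tau s+O(\varepsilon)$ on $[0,\tau_\varepsilon]$, and both errors in (b) are $O(\varepsilon)$. The constants do not depend on $\rho$ or on the entry.*

*Proof.* Use (10) before $t$ and integrate (13) after $t$ to get $\int_0^{\tau_\varepsilon}|z|\le K\varepsilon$. So $u-u_0=O(\varepsilon)$ by (6). There are no feeds, so integrating (4) gives the formula for $\phi$. Since $|z(\tau_\varepsilon)|=|z(0)|$, it follows that $\int_0^{\tau_\varepsilon}s=O(\varepsilon)$. Now use $\tau_\varepsilon\to\tau_{\rm ex}$ and $s(\tau_{\rm ex})>0$. ∎

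### 4.2 Relaxation oscillations

Let $u$ be scalar. The *layer system* consists of the fast reactions, with $u$ frozen. Assume the following.

- **(C1)** A branch $z=h(u)>0$, $u_F\le u\le u_1$, of layer equilibria is linearly stable for $u>u_F$. It ends at a regular fold at $u_F$: a simple zero eigenvalue, the others stable, and nonzero quadratic and unfolding coefficients. On the closed branch, $f(u,h(u),0)<0$.
- **(C2)** The layer orbit leaving the fold, called the *drop*, tends to $z=0$ inside the open orthant, and $\Lambda(u_F)$ is stable.
- **(C3)** For $u_0(0)=u_F$ and $a=0$, we have $\tau_{\rm ex}<T$ and $u_{\rm out}:=u_0(\tau_{\rm ex})\in(u_F,u_1)$, with $f(u,0,0)>0$ on $[u_F,u_{\rm out}]$. Moreover $E=E^+\cup E^-$, where $\pm s_C(\tau_{\rm ex})>0$ on $E^\pm$ and $E^+\ne\emptyset$.
- **(C4)** At $u_{\rm out}$, every small $z\ge0$ that vanishes outside $E$, but not on all of $E^+$, lies in the layer basin of $h(u_{\rm out})$.

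The hypotheses of [BH, Definition 4.1] imply these, with $E^+=E^*$. A *rise* is a nonnegative layer orbit at $u_{\rm out}$ from $0$ to $h(u_{\rm out})$. A *singular cycle* consists of the branch and the face over $[u_F,u_{\rm out}]$, the drop, and a rise.

**Theorem 2.** *For small $\varepsilon$ there is a periodic orbit $\Gamma_\varepsilon$ with nontrivial Floquet multipliers $O(e^{-c/\varepsilon})$, $c>0$. Its period tends to*

$$
T_0=\int_{u_F}^{u_{\rm out}}\Big(\frac1{f(u,0,0)}+\frac1{|f(u,h(u),0)|}\Big)du .
$$

*Every sequence $\varepsilon\to0$ has a subsequence along which $\Gamma_\varepsilon$ tends to a singular cycle in the Hausdorff distance. Each singular cycle has a neighbourhood that, for small $\varepsilon$, contains no other periodic orbit.*

This is [BH, Theorem 4.2] without acyclicity. That theorem speaks of "the" rise; when the rise is unique, no subsequence is needed.

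Away from the face we use, as [BH] do, two classical consequences of (C1). They come from Tikhonov–Fenichel theory and the jump theorem at a fold [F, MR, KS].

- **(K1)** Let initial points tend to $(z_*,u_*)$, where $u_F<u_*<u_1$ and $z_*$ lies in the layer basin of $h(u_*)$. The orbits then converge to the layer orbit of $z_*$, followed by the branch and by the drop up to any given point. The limiting speed on the branch is $f(u,h(u),0)$, and the rest takes time $o(1)$.
- **(K2)** For $u_F<v<u_1$ there is a ball about $h(v)$ in $\{u=v\}$ whose transition map to any section $\{u=\tilde v\}$, $u_F<\tilde v<v$, has derivative $O(e^{-c/\varepsilon})$, with $c=c(\tilde v,v)>0$.

*Proof of Theorem 2.* Since $\psi\ge F(\psi)$, a reaction with all its siphon reactants in $E$ produces no siphon species outside $E$. So the set where $z$ vanishes outside $E$ is invariant. As $h>0$, (C4) forces $E$ to contain every component.

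Fix $u_2<u_3$ in $(u_F,u_{\rm out})$, and a small closed ball $\Delta$ about $h(u_2)$ in $\{u=u_2\}$. We follow orbits from arbitrary points of $\Delta$ along an arbitrary sequence $\varepsilon\to0$, passing to subsequences as needed. The conclusions are therefore uniform on $\Delta$.

*Return.* By (K1), the orbits approach a point of the drop with $|z|<\rho$. Restart time there. Theorem 1 applies with $a=0$.

Take $t<\tau_{\rm ex}$ close to $\tau_{\rm ex}$. On $[t,\tau_\varepsilon]$, the sum $G=\sum_{C\in E^+}Z_C$ satisfies $\varepsilon G'\ge cG$, by (13). The $E^-$ block $\Lambda^-$ of $\Lambda(u_{\rm out})$ is stable with nonnegative off-diagonal entries, so $w=\mathbf 1^\top(-\Lambda^-)^{-1}$ is positive. For small $\rho$, the form $W=w\cdot z_{E^-}$ satisfies $\varepsilon W'\le-c'W+KG$ with $c'>0$. Since $G$ increases and $W(t)\to0$,

$$
|z|\le KG+o(1),\qquad G(\tau)\le\rho\,e^{-c(\tau_\varepsilon-\tau)/\varepsilon}\qquad\text{on }[t,\tau_\varepsilon].
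$$

So a limit of $z(\tau_\varepsilon)$ is nonzero on $E^+$, and its layer orbit tends to $0$ in backward time. By (C4) this orbit is a rise. By (K1), the solutions return to $\Delta$ at points tending to $h(u_2)$, after a total time tending to $T_0$. Together with (10), this also shows that their paths tend to a singular cycle. In particular there is a smooth return map $\Pi:\Delta\to\Delta$.

*Derivative along the face.* Allow complex initial data in the polydisc of radius $\varepsilon$ about the entry point, and put $Z_C=\sum_{i\in C}\ell_{C,i}|z_i|$. The matrix $\Lambda(u_0)$ is real with nonnegative off-diagonal entries. So the upper bound in (4) still holds for left derivatives, with $|z^{y_r}|$ in place of $z^{y_r}$. Inequality (6) also holds.

When $a=0$, the Claim uses only these two bounds, $|z(0)|<\omega_0^{2m}$ and $u(0)\to u_0(0)$. So all these complex solutions remain bounded up to any fixed $t<\tau_{\rm ex}$. The time-$t$ map is holomorphic, because (1) is polynomial. By Cauchy's estimate its derivative at the entry point is $O(1/\varepsilon)$.

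*Contraction.* Take $t=\tau_{\rm ex}-\eta$ with $\eta$ small. Two stretches of the orbit are covered neither by this estimate nor by (K2). One runs from $u=u_F+\eta$ on the branch to the entry. The other runs from time $t$ to $u=u_{\rm out}-\eta$ on the branch.

Each lasts a time $O(\eta)$, so by Gronwall it contributes a factor at most $e^{K\eta/\varepsilon}$ to the derivative. Projection along the flow onto the section $u=u_{\rm out}-\eta$ contributes $O(1/\varepsilon)$. Applying (K2) on the rest of the branch gives

$$
\|D\Pi\|\le K_\eta\,\varepsilon^{-2}\exp\frac{2K\eta-c(u_2,u_3)}{\varepsilon},
$$

with $K$ independent of $\eta$. For small $\eta$ this is exponentially small. So $\Pi$ is a contraction of $\Delta$, and its fixed point gives $\Gamma_\varepsilon$ with the stated multipliers, period and limits.

*Uniqueness.* Suppose that, along a sequence $\varepsilon\to0$, periodic orbits lie in neighbourhoods shrinking to a singular cycle. Each has a point with $u'=0$. Since $f\ne0$ on the branch and on the face segment, these points accumulate at an interior point of the drop or of the rise. From either, the return argument leads into $\Delta$. So these orbits contain periodic points of the contraction $\Pi$, and equal $\Gamma_\varepsilon$. ∎
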